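\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{{\rm o}}
\newcommand{\bo}{{\rm O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal clamped plates under large compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve asymptotically the problem of minimising the eigenvalues of a clamped plate among open sets of unit measure, as the compression $\alpha$ tends to infinity. In every dimension $N\ge2$ the least possible value of the $k^{\rm th}$ eigenvalue is $-\alpha^2/4+(\kappa^2+\so(1))(2\alpha)^{2/(N+1)}$, where $\kappa>0$ is the sharp constant in a Faber--Krahn problem for the time-dependent Schr\"odinger operator. Optimal domains converge to at most $\lceil k/2\rceil$ long needles. For $k=1$ the eigenfunction changes sign at least $c\alpha^{N/(N+1)}$ times along the needle. No regularity of the domains is assumed. The key step is an approximation theorem of Hedberg type for the non-elliptic operator $i\partial_t+\Delta$.
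\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be an open set of finite measure. The vibrations of a clamped plate of shape $\Omega$ under a uniform compression $\alpha>0$ are governed by
\begin{equation}\label{plate}
\left\{\begin{array}{ll}
\Delta^2u+\alpha\Delta u=\lambda u, & \text{in }\Omega,\\[1mm]
u=\partial u/\partial\nu=0, & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
understood weakly in $H^2_0(\Omega)$. We write $\lambda_1(\Omega,\alpha)\le\lambda_2(\Omega,\alpha)\le\dots$ for the eigenvalues, and study the following question of Antunes, Buoso and Freitas \cite{abf}.

\begin{problem}\label{pb}
Determine $\lambda_k^*(\alpha)=\inf\{\lambda_k(\Omega,\alpha):|\Omega|=1\}$ and the corresponding optimal sets.
\end{problem}

For $k=1$ and $\alpha=0$ this is Rayleigh's problem. The ball is known to be optimal for $N=2,3$ \cite{nadi,ashb} and, by recent work, for $N=4,5$ \cite{sur,dsz}. The related P\'olya--Szeg\H{o} buckling conjecture is treated for $N\le47$ in \cite{dsz2}, and plates under tension are studied in \cite{fl}. Colbrook and Drysdale \cite{cd} consider a planar problem for real transmission eigenvalues, which corresponds to Problem~\ref{pb} with $k=1$ beyond the buckling load. They show that a minimiser exists, and that the disk remains optimal up to a threshold and then ceases to be so.

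Much less is known for large $\alpha$. On a fixed bounded domain $\lambda_k\sim-\alpha^2/4$, and $\lambda_1+\alpha^2/4$ is of order $\alpha$ \cite{klv,abf}. The planar computations in \cite{abf} indicate that optimal domains keep changing with $\alpha$, that they acquire re-entrant boundaries, and that their first eigenfunctions oscillate more and more. The bound $\lambda_1^*+\alpha^2/4\ge4\pi^2/3$ for $N=2$ is given in \cite[Lemma 2.3]{cd}. We are not aware of any result on the asymptotics of $\lambda_k^*+\alpha^2/4$, or on the limiting shapes. Our purpose is to determine both, for all $k$ and $N$.

Write points of $\R^N$ as $z=(y,t)\in\R^{N-1}\times\R$, let $\|\cdot\|$ be the $L^2$ norm, and set
\[
P=i\partial_t+\Delta_y,\qquad \D=\{A\in L^2(\R^N;\C):PA\in L^2\}.
\]
For $d\ge1$ define
\begin{equation}\label{kappa}
\kappa_d=\inf_V\max_{0\ne A\in V}\frac{\|PA\|}{\|A\|},
\end{equation}
where $V$ runs over the complex $d$-dimensional subspaces of $C_c^\infty(\R^N)$ whose elements are supported in a common compact set of measure at most one. We shall see that $\kappa_d$ is positive and comparable to $d^{1/(N+1)}$.

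\begin{theorem}[Asymptotic behaviour of the optimal eigenvalues]\label{main}
For every $N\ge2$ and $k\ge1$,
\[
\lambda_k^*(\alpha)=-\frac{\alpha^2}{4}+\kappa_{\lceil k/2\rceil}^2\,(2\alpha)^{\frac2{N+1}}+\so\big(\alpha^{\frac2{N+1}}\big)\qquad\text{as }\alpha\to+\infty.
\]
The same holds if only smooth bounded domains are admitted in Problem~\ref{pb}.
\end{theorem}

To describe the shapes, let
\[
\rho=\sqrt{\alpha/2},\qquad h=(2\alpha)^{-\frac1{2(N+1)}},\qquad \ell=h^{1-N},\qquad \ee(t)=e^{i\rho\ell t}.
\]
A \emph{frame} is a map $g(y,t)=a+O(hy,\ell t)$ with $a\in\R^N$ and $O$ orthogonal. It preserves measure, and maps the unit ball to a needle of width about $h$ and length about $\ell$. We say that open sets $\Omega_n$ of unit measure are \emph{asymptotically optimal} for $\lambda_k$ along $\alpha_n\to+\infty$ if $\lambda_k(\Omega_n,\alpha_n)=\lambda_k^*(\alpha_n)+\so(\alpha_n^{2/(N+1)})$. Exact minimisers, whenever they exist, are a particular case.

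\begin{theorem}[Asymptotic shape of optimal domains]\label{shape}
Let $\Omega_n$ be asymptotically optimal for $\lambda_k$. Along a subsequence there are $J\le\lceil k/2\rceil$ measurable sets $E_j$ with $\sum_j|E_j|=1$, and frames $g_n^j$, such that
\[
\Big|\Omega_n\,\triangle\,\bigcup_{j=1}^Jg_n^j(E_j)\Big|\to0.
\]
If $k\le2$ and $u_n$ are normalised first eigenfunctions of $\Omega_n$, then $J=1$ and
\[
u_n\circ g_n^1-\sqrt2\re(\ee_nA)\to0\quad\text{in }L^2(\R^N),
\]
where $A\in\D$, $\{A\ne0\}=E_1$, and $A$ gives equality in the sharp inequality
\begin{equation}\label{fk}
\|PA\|\ge\kappa_1\,|\{A\ne0\}|^{-\frac2{N+1}}\|A\|,\qquad 0\neq A\in\D.
\end{equation}
\end{theorem}

In particular, the diameter of an optimal domain is at least $c\ell$. Hence for every $k$ and $N$ the ball is not optimal once $\alpha$ is large, and neither is any other fixed bounded set. Unlike for membranes, the second eigenvalue is asymptotically minimised by one needle and not by two equal components. In the plane the needle has width $\alpha^{-1/6}$ and length $\alpha^{1/6}$, and the first eigenfunction changes sign at least $c\alpha^{2/3}$ times along it (Corollary~\ref{nodal}).

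The scaling behind these results is classical. It is that of Knapp's example and of the amplitude equation of Newell, Whitehead and Segel \cite{nw,segel}. Lenzmann and Weth \cite{lw} combined it with the Stein--Tomas inequality to prove symmetry breaking for biharmonic ground states, and their estimates together with H\"older's inequality give a lower bound of the right order for $k=1$. Our compactness argument rests on Tao's bilinear estimate \cite{tao}, in the manner of \cite{bv,fls}.

The main difficulty is that the constraint concerns the exact support. Compactness produces rough profiles $A\in\D$ whose support is merely measurable, while trial functions for \eqref{plate} require smooth ones. Mollifying $A$ may enlarge its support enormously. Since $P$ is not hypoelliptic, the truncation arguments behind Hedberg's theorem for Sobolev spaces \cite{ah} are not available either. The gap is closed by the following result.

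\begin{theorem}[Approximation with prescribed support]\label{approx}
Let $A\in\D$ and suppose that $E=\{A\ne0\}$ has finite measure. Then there are $\varphi_n\in C_c^\infty(\R^N)$ such that $\varphi_n\to A$ and $P\varphi_n\to PA$ in $L^2$, and $|\supp\varphi_n\setminus E|\to0$.
\end{theorem}

Its proof, in Section~\ref{sec:approx}, uses the fact that $A$ is close to the boundary value of a holomorphic function. The idea of exploiting the logarithm of an almost analytic function goes back to Volberg \cite{volberg}.

Section~\ref{sec:fine} also contains a first result on the boundary of exact minimisers. Section~\ref{sec:related} treats plates in an elastic medium and transmission eigenvalues. We do not compute $\kappa_d$ in closed form, and our count of sign changes does not give the number of nodal domains.

\section{Statement of the problem}\label{sec:statement}

Functions in $H^2_0(\Omega)$ are taken real and extended by zero. We denote by $B_R$ the ball of radius $R$ centred at the origin, and by $c,C$ positive constants depending only on $N$ unless stated otherwise. Let $H=h^2(\Delta+\rho^2)$. Completing the square in the Rayleigh quotient gives
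\[
\mu_k(\Omega,\alpha):=h^2\Big(\lambda_k(\Omega,\alpha)+\frac{\alpha^2}4\Big)^{1/2}=\min_{\substack{V\subset H^2_0(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{\|Hu\|}{\|u\|}.
\]
Thus Theorem~\ref{main} asserts that $\inf_{|\Omega|=1}\mu_k\to\kappa_{\lceil k/2\rceil}$.

Put $\eps=h/\ell=h^N$, so that $\rho h=1/(2\eps)$ and $\rho\ell=1/(2\eps^2)$. In the coordinates of any frame,
\begin{equation}\label{conj}
H=\Delta_y+\eps^2\partial_t^2+\frac1{4\eps^2},\qquad H(\ee A)=\ee\,(P+\eps^2\partial_t^2)A.
\end{equation}
For $A\in L^2$ and a frame $g$ let $W_gA=\sqrt2\re(\ee A)\circ g^{-1}$. By the Riemann--Lebesgue lemma, $\|W_gA\|\to\|A\|$ as $\alpha\to+\infty$.

We also use the parabolic dilations $S_r(y,t)=(ry,r^2t)$. They show that if the bound on the measure in \eqref{kappa} is $m$ instead of one, then the infimum is $\kappa_dm^{-2/(N+1)}$.

\begin{proposition}\label{upper}
We have $\limsup_{\alpha\to+\infty}\inf_\Omega\mu_k(\Omega,\alpha)\le\kappa_{\lceil k/2\rceil}$, the infimum being over smooth bounded domains of unit measure.
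\end{proposition}

\begin{proof}
Let $V$ be almost optimal in \eqref{kappa} for $d=\lceil k/2\rceil$. After a slight dilation its elements are supported in a compact set $K$ with $|K|<1$. Choose a frame $g$ and a smooth bounded domain $\Omega\supset g(K)$ of unit measure. By \eqref{conj}, $\|W_gA\|\to\|A\|$ and $\|HW_gA\|\to\|PA\|$, uniformly on the unit sphere of $V$. For large $\alpha$, therefore, $W_gV\subset H^2_0(\Omega)$ has real dimension $2d\ge k$, and the claim follows.
\end{proof}

The exponent in the next result is the one familiar from orthonormal Strichartz estimates \cite{fs}.

\begin{proposition}\label{size}
We have $c\,d^{1/(N+1)}\le\kappa_d\le C\,d^{1/(N+1)}$.
\end{proposition}

\begin{proof}
Let $V$ be admissible in \eqref{kappa}, with supports in $K$ and $\|PA\|\le\mu\|A\|$ on $V$. Set $L=1/(4\mu)$ and $T=L^{-1}\int_L^{2L}e^{isP}ds$. Then $\|TA-A\|\le\|A\|/2$ on $V$, so the squared Hilbert--Schmidt norm of $1_KT1_K$ is at least $d/4$. On the other hand, $e^{isP}A(\cdot,t)=e^{is\Delta_y}A(\cdot,t-s)$, so the kernel of $T$ is bounded by $CL^{-(N+1)/2}$. Hence $d\le C\mu^{N+1}$.

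For the upper bound, fix nonzero $\phi\in C_c^\infty(\R^{N-1})$ and $\chi\in C_c^\infty(\R)$, with $\phi=1$ on a unit cube. Consider the functions
\[
A=\phi(y)\chi(nt)\sum_{\xi\in2\pi\mathbb Z^{N-1},\,|\xi|\le n}c_\xi e^{i(\xi\cdot y-|\xi|^2t)}.
\]
They form a space of dimension at least $cn^{N-1}$ and are supported in a set of measure $C/n$. By Parseval's identity, $\|PA\|\le Cn\|A\|$. Rescaling gives $\kappa_d\le Cn^{(N-1)/(N+1)}$ for $d\le cn^{N-1}$.
\end{proof}

\section{Approximation with prescribed support}\label{sec:approx}

Let $\zeta=(\xi,\tau)$ be dual to $(y,t)$, so that $P$ has symbol $-\tau-|\xi|^2$. For $\omega\in\R^N$ let $e^{\omega\cdot D}$ be the Fourier multiplier $e^{\omega\cdot\zeta}$, that is, translation by $-i\omega$. For $v\in L^2$ and $\sigma>0$ set
\[
\Psi_\sigma(v)=\int_{\R^N}\log\Big(1+\frac{|v|^2}{\sigma^2}\Big),\qquad M_\sigma(v)=\int_{\R^N}\frac{|v|^2}{\sigma^2+|v|^2}.
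\]
The quantity $M_\sigma(v)$ is a smooth substitute for the measure of $\{|v|>\sigma\}$.

\begin{lemma}\label{psi}
Let $v,v'\in L^2$ and $\sigma>0$.
\begin{itemize}
\item[(a)] If $0<\sigma'\le\sigma$, then $\Psi_\sigma(v)+2\log(\sigma/\sigma')M_\sigma(v)\le\Psi_{\sigma'}(v)$.
\item[(b)] $\Psi_{2\sigma}(v+v')\le\Psi_\sigma(v)+\|v'\|^2/\sigma^2$.
\item[(c)] If $\hat v$ vanishes outside $\{\omega\cdot\zeta\le a\}$, then $\Psi_{e^a\sigma}(e^{\omega\cdot D}v)\le\Psi_\sigma(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $-\sigma\partial_\sigma\Psi_\sigma=2M_\sigma$ and $M_\sigma$ decreases in $\sigma$. Part (b) follows from $1+|p+q|^2/4\le(1+|p|^2)(1+|q|^2)$.

In (c) we may assume that $\hat v$ has compact support, since $\Psi_\sigma$ is continuous on $L^2$. The function $v_w(z)=e^{w(\omega\cdot D-a)}v(z)$ is entire in $w\in\C$, so $w\mapsto\Psi_\sigma(v_w)$ is subharmonic. Changing $\operatorname{Im}w$ only translates $|v_w|$, so $\Psi_\sigma(v_w)$ is a convex function of $\re w$ alone. It is bounded by $\|v\|^2/\sigma^2$ for $\re w\ge0$, and is therefore non-increasing there. Now compare $w=1$ with $w=0$.
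\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $m=|E|>0$. Fix parameters $L\ge20$, $K\ge1$ and $\delta\in(0,1)$. In this proof $C$ may depend on $N$ and $m$, but not on these parameters.

\emph{Step 1: complex translates.} Set
\[
r_j=L^{-j},\qquad\sigma_j=\delta r_j^2,\qquad b=2e^4,\qquad\Lambda=2\log(L^2/b)>0.
\]
Let $A_j$ be obtained from $A$ by restricting $\hat A$ to $\Pi_j=\{|\tau+|\xi|^2|\le r_j^{-2}\}$. If $\omega=(\eta,s)$ satisfies $|\eta|\le4/3$ and $2/3\le s\le3$, then
\begin{equation}\label{expo}
(S_{r_j}\omega)\cdot\zeta\le s+\frac{|\eta|^2}{4s}\le4\qquad\text{for }\zeta\in\Pi_j.
\end{equation}
Let $\K$ be the closed unit ball centred at $\omega_0=(0,2)$. For $\omega\in\K$ define
\[
G_j(\omega)=e^{(S_{r_j}\omega)\cdot D}A_j,\qquad\psi_j=\min_{\omega\in\K}\Psi_{\sigma_j}(G_j(\omega)).
\]
By \eqref{expo} and dominated convergence, $G_j(\omega)\to A$ and $PG_j(\omega)\to PA$ in $L^2$, uniformly for $\omega\in\K$.

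\emph{Step 2: choice of a good scale.} Let $\omega,\omega'\in\K$ and $\tilde G=e^{(S_{r_{j+1}}\omega')\cdot D}A_j$. We have $S_{r_j}\omega-S_{r_{j+1}}\omega'=S_{r_j}\tilde\omega$, where $\tilde\omega=\omega-S_{1/L}\omega'$ satisfies the conditions for \eqref{expo}. By Lemma~\ref{psi}(c),
\[
\Psi_{b\sigma_{j+1}}(G_j(\omega))\le\Psi_{2\sigma_{j+1}}(\tilde G).
\]
Moreover, $\|\tilde G-G_{j+1}(\omega')\|\le e^4r_j^2\|P(A_{j+1}-A_j)\|$. Apply Lemma~\ref{psi}(b) to the right-hand side, with $\omega'$ chosen to attain $\psi_{j+1}$, and Lemma~\ref{psi}(a) to the left-hand side. This gives, for all $\omega\in\K$,
\begin{equation}\label{step}
\Psi_{\sigma_j}(G_j(\omega))+\Lambda M_{\sigma_j}(G_j(\omega))\le\psi_{j+1}+\epsilon_j.
\end{equation}
Here $\epsilon_j=e^8L^4\delta^{-2}\|P(A_{j+1}-A_j)\|^2$ is summable, by orthogonality.

Next we use the support of $A$. Since $\|A-A_n\|\le r_n^2\|PA\|$, parts (c) and (b) of Lemma~\ref{psi} and Jensen's inequality on $E$ give
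\begin{align*}
\psi_n&\le\Psi_{2\sigma_n/b}(A_n)\le\Psi_{\sigma_n/b}(A)+b^2\delta^{-2}\|PA\|^2\\
&\le m\log\Big(1+\frac{b^2\|A\|^2}{m\sigma_n^2}\Big)+b^2\delta^{-2}\|PA\|^2=4mn\log L+\bo(1)
\end{align*}
as $n\to\infty$. Define
\[
X_j=\max_{\omega\in\K}\Big[\Psi_{\sigma_j}(G_j(\omega))-\psi_j+\Lambda\big(M_{\sigma_j}(G_j(\omega))-m\big)\Big].
\]
By \eqref{step}, $X_j\le\psi_{j+1}-\psi_j-\Lambda m+\epsilon_j$. Since $4\log L-\Lambda=2\log b$, summation gives $\sum_{j<n}X_j\le2mn\log b+\bo(1)$. Hence $X_j\le2m\log b+1$ for infinitely many $j$. From now on $j$ is one of these indices, and is large.

As $G_j(\omega)\to A$ and $\sigma_j\to0$, we have $M_{\sigma_j}(G_j(\omega))\ge m-\so(1)$ uniformly on $\K$. It follows that, for all $\omega\in\K$,
\begin{equation}\label{good}
0\le\Psi_{\sigma_j}(G_j(\omega))-\psi_j\le C,\qquad M_{\sigma_j}(G_j(\omega))\le m+C/\Lambda.
\end{equation}

\emph{Step 3: pointwise bounds.} Write $r=r_j$ and $\sigma=\sigma_j$, and let $\B$ be the unit ball of $\C^N$. For $z\in\R^N$ and $w=w'-iw''\in\B$ set
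\[
\Gamma_z(w)=\sigma^{-1}G_j(\omega_0+w'')(z+S_rw'),\qquad U_z=\log(1+|\Gamma_z|^2).
\]
The Fourier inversion formula shows that $\Gamma_z$ is holomorphic in $w$. So $U_z$ is smooth, non-negative and subharmonic in $\B\subset\R^{2N}$. Let
\[
\beta(z)=\int_{\frac34\B}\Delta U_z\,dw,\qquad\vartheta(z)=\frac1{|\frac14\B|}\int_{\frac14\B}\frac{|\Gamma_z|^2}{1+|\Gamma_z|^2}\,dw.
\]
Take $0\le\phi\in C_c^\infty(\B)$ equal to one on $\frac34\B$. By Fubini's theorem, $\int\Delta\phi=0$ and \eqref{good},
\[
\int_{\R^N}\beta\,dz\le\int_\B\Delta\phi(w)\Big[\Psi_\sigma(G_j(\omega_0+w''))-\psi_j\Big]dw\le C.
\]
Similarly, $\int_{\R^N}\vartheta\le m+C/\Lambda$. As $j\to\infty$, the functions $z\mapsto\sigma\Gamma_z(w)$ tend to $A$ in $L^2$, uniformly in $w$. Thus $\int_E\vartheta\to m$, and $\int_{\R^N\setminus E}\vartheta\le C/\Lambda$ for large $j$. Consequently the set $\Sigma=E\cup\{\vartheta>1/4\}\cup\{\beta>K\}$ satisfies
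\begin{equation}\label{sigma}
|\Sigma\setminus E|\le C/\Lambda+C/K.
\end{equation}

Let $z\notin\Sigma$. In $\frac34\B$ write $U_z=U'-U''$, where $U'$ is harmonic and $U''\ge0$ is the Green potential of $\Delta U_z$. Then $U'\ge U_z\ge0$ and $\|U''\|_{L^1}\le CK$. Since $\vartheta(z)\le1/4$, we have $U_z\le\log2$ on at least half of $\frac14\B$. Hence $U'\le CK$ at some point of $\frac14\B$, and Harnack's inequality gives $U_z\le U'\le CK$ on $\frac12\B$. By Cauchy's estimates, the function $v=G_j(\omega_0)$ satisfies
\begin{equation}\label{point}
|v|+r|\nabla_yv|\le C_K\sigma\quad\text{on }z+S_r(B_{1/4}),\qquad z\notin\Sigma,
\end{equation}
with $C_K$ independent of $L$, $\delta$ and $j$.

\emph{Step 4: the cut-off.} The function $v$ belongs to every Sobolev space $H^s$, so the open set $Z=\{|v|+r|\nabla_yv|>C_K\sigma\}$ is bounded. By \eqref{point}, $Z+S_r(B_{1/4})\subset\Sigma$. Mollifying the indicator function of $Z+S_r(B_{1/8})$ at the parabolic scale $r$ gives $\chi\in C_c^\infty$ with
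\[
0\le\chi\le1,\quad\chi=1\text{ on }Z,\quad\supp\chi\subset\Sigma,\quad r|\nabla_y\chi|+r^2|P\chi|\le C.
\]
Let $\varphi=\chi v\in C_c^\infty$. The commutator $P\varphi-\chi Pv=2\nabla_y\chi\cdot\nabla_yv+vP\chi$ vanishes outside $\Sigma\setminus Z$, and is bounded there by $CC_K\delta$. As $|\Sigma|\le C$,
\[
\|P\varphi\|\le\|Pv\|+CC_K\delta.
\]
Also $|v-\varphi|\le\min(|v|,C_K\sigma)$, which tends to zero in $L^2$ as $j\to\infty$, because $v\to A$ in $L^2$ and $\sigma\to0$.

We now choose $L$ and $K$ large, then $\delta$ small, and finally $j$ large. In view of \eqref{sigma}, this produces $\varphi_n\to A$ with $|\supp\varphi_n\setminus E|\to0$ and $\limsup\|P\varphi_n\|\le\|PA\|$. Then $P\varphi_n$ converges to $PA$ weakly, and hence strongly.
\end{proof}

\begin{corollary}\label{rough}
Let $V_1,\dots,V_J$ be finite-dimensional complex subspaces of $\D$ with $\sum_j\dim V_j\ge d$. Suppose that each $A\in V_j$ vanishes outside a set $E_j$ of finite measure and satisfies $\|PA\|\le\mu\|A\|$. Then
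\[
\kappa_d\le\mu\Big(\sum_j|E_j|\Big)^{\frac2{N+1}}.
\]
In particular, \eqref{fk} holds.
\end{corollary}

\begin{proof}
Approximate a basis of each $V_j$ by Theorem~\ref{approx}. Translate the resulting subspaces of $C_c^\infty$ so that their supports are disjoint, take the direct sum, and rescale.
\end{proof}

\section{Concentration on needles}\label{sec:needles}

For a measurable set $E$ let $\Theta(E)=\sup_g|E\cap g(B_1)|$, the supremum being over all frames. We first show that functions of bounded energy cannot live on sets which meet every needle in small measure.

We need Tao's bilinear restriction theorem \cite{tao}, in the rescaled form for elliptic surfaces of \cite{tvv} and \cite[Appendix A]{fls}. Let
\[
\mathcal Ef(x)=\int e^{i(x'\cdot\xi'+x_N\sqrt{1-|\xi'|^2})}f(\xi')\,d\xi'.
\]
For dyadic cubes of equal side, write $Q\sim Q'$ if they are not adjacent but their parents are. Fix $\frac{N+2}N<p<\frac{N+1}{N-1}$ and put $\gamma=\frac{N+1}p-(N-1)>0$. There is a cube $Q_0\subset\R^{N-1}$ centred at the origin such that
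\begin{equation}\label{bil}
\|\mathcal Ef\,\mathcal Ef'\|_{L^p(\R^N)}\le C\theta^{-\gamma}\|f\|\,\|f'\|
\end{equation}
whenever $f,f'$ are supported in dyadic subcubes $Q\sim Q'$ of $Q_0$ of side $\theta$.

\begin{lemma}\label{vanish}
For every $\eta>0$ there are $\Theta_0>0$ and $\alpha_0$ with the following property. If $\alpha\ge\alpha_0$, $|E|\le1$ and $\Theta(E)\le\Theta_0$, then
\[
\|u\|_{L^2(E)}\le\eta\,(\|u\|+\|Hu\|)\qquad\text{for all }u\in H^2(\R^N).
\]
\end{lemma}

\begin{proof}
Let $M\ge1$. The part of $u$ with frequencies outside the shell $\{h^2||\xi|^2-\rho^2|\le M\}$ has norm at most $\|Hu\|/M$. For large $\alpha$ the shell splits into at most $C$ pieces, each of which lies, after a rotation, in
\[
\big\{(\xi',\sqrt{\rho^2-|\xi'|^2}+s):\xi'\in\rho Q_0,\ |s|\le CM/\ell\big\}.
\]
We claim that if $\hat u$ is supported in this set, $K\ge1$ and $\alpha$ is large, then
\begin{equation}\label{mt}
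\int_E|u|^2\le\big(CMK^{-\gamma}+C_{M,K}\Theta(E)\big)\|u\|^2.
\end{equation}
The lemma follows by choosing $M$, then $K$, and then $\Theta_0$.

Let $u_Q$ be the part of $u$ with $\xi'\in\rho Q$. Apply \eqref{bil}, dilated by $\rho$, to the slices on which $s$ is constant, and integrate in $s$ and $s'$ using the Cauchy--Schwarz inequality. For $Q\sim Q'$ of side $\theta$ this yields
\[
\|u_Qu_{Q'}\|_{L^p}\le C\frac M\ell\rho^{N-1-N/p}\theta^{-\gamma}\|u_Q\|\|u_{Q'}\|\le CM\Big(\frac\eps\theta\Big)^\gamma\|u_Q\|\|u_{Q'}\|.
\]
Let $\theta_0\in[K\eps,2K\eps)$ be a dyadic side length. The Whitney decomposition of $Q_0\times Q_0$, stopped at $\theta_0$, gives
\[
|u|^2\le\sum_{\theta\ge\theta_0}\ \sum_{Q\sim Q'\text{ of side }\theta}|u_Qu_{Q'}|+C\sum_{Q\text{ of side }\theta_0}|u_Q|^2.
\]
Since $|E|\le1$, H\"older's inequality and orthogonality bound the integral over $E$ of the first sum by $CMK^{-\gamma}\|u\|^2$.

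For $Q$ of side $\theta_0$, the support of $\hat u_Q$ lies in a box of thickness $C_{M,K}/\ell$ in a direction normal to the sphere, and of width $C_{M,K}/h$ in the others. In a frame $g$ with that axis, $u_Q\circ g$ is therefore a modulation of a function $w$ with spectrum in a ball depending only on $M$ and $K$. So $w=w*\phi$ for a fixed Schwartz function $\phi$, and $|w|^2\le\|\phi\|_{L^1}|w|^2*|\phi|$. Every unit ball meets $g^{-1}E$ in measure at most $\Theta(E)$, whence $\int_E|u_Q|^2\le C_{M,K}\Theta(E)\|u_Q\|^2$. Summing over $Q$ proves \eqref{mt}.
\end{proof}

From now on $\alpha_n\to+\infty$, and the index $n$ is omitted from $H$, $\eps$, $\rho$, $h$ and $\ell$. The next lemma says that, inside a needle, only the waves travelling along its axis survive.

\begin{lemma}\label{local}
Let $u_n$ be real with $\|u_n\|+\|Hu_n\|$ bounded, let $g_n$ be frames, and set $v_n=u_n\circ g_n$. Suppose that $\sqrt2\,\bar\ee_nv_n\rightharpoonup A$ weakly in $L^2$. Then $A\in\D$, $\sqrt2\,\bar\ee_n(Hu_n)\circ g_n\rightharpoonup PA$, and
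\[
v_n-\sqrt2\re(\ee_nA)\to0\quad\text{in }L^2_{\rm loc}(\R^N).
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{conj} by testing against $C_c^\infty$ functions. For the last one, let $q_n=(4\eps^2)^{-1}-|\xi|^2-\eps^2\tau^2$ be the symbol of $H$, and fix $M,K\ge1$. We split $v_n$ into three parts according to frequency.

The part where $|q_n|>M$ has norm $\bo(1/M)$, uniformly in $n$.

Consider next a part $w$ on whose spectrum $|q_n|\le M$ and $|\xi_i|>K$, for a given $i$. When the other frequencies are fixed, $\xi_i$ ranges over a set of measure at most $2M/K$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the squared $L^2$ norm of $w$ on each hyperplane $\{y_i=\text{const}\}$ is at most $CMK^{-1}\|w\|^2$. Thus $\|w\|_{L^2(B_R)}^2\le CRMK^{-1}\|w\|^2$.

The remaining part has frequencies within a bounded distance of $(0,\pm\rho\ell)$. Since $v_n$ is real, it equals $\sqrt2\re(\ee_nA_n')$, where $A_n'$ is the Fourier projection of $\sqrt2\,\bar\ee_nv_n$ onto
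\[
\big\{\max_i|\xi_i|\le K,\ \big|\tau+|\xi|^2+\eps^2\tau^2\big|\le M,\ \tau>-\rho\ell\big\}.
\]
These sets are uniformly bounded, and converge in measure to $\{\max_i|\xi_i|\le K,\ |\tau+|\xi|^2|\le M\}$. Hence $A_n'$ converges pointwise and boundedly to the projection of $A$ onto the latter set. Now let $n\to\infty$, then $K\to\infty$, and then $M\to\infty$.
\end{proof}

Call two sequences of frames \emph{separated} if $|g_n(B_R)\cap g_n'(B_R)|\to0$ for every $R$. If they are not separated, then along a subsequence
\begin{equation}\label{engulf}
g_n'(B_1)\subset g_n(B_{R'})\quad\text{for some fixed }R'.
\end{equation}
Indeed, for some $R\ge1$ the ellipsoids $g_n^{-1}g_n'(B_R)$ meet $B_R$ in convex sets whose measure is bounded below. So their semi-axes are bounded below. Their volume is fixed, so they are uniformly bounded.

\begin{proposition}\label{profiles}
Let $|\Omega_n|=1$, and let $u_{n,1},\dots,u_{n,k}\in H^2_0(\Omega_n)$ be orthonormal. For $c\in\R^k$ write $u_{n,c}=\sum_ic_iu_{n,i}$, and assume that $\limsup\|Hu_{n,c}\|\le\mu|c|$ for all $c$. Along a subsequence there are at most countably many pairwise separated sequences of frames $g_n^j$, and real-linear maps $c\mapsto A_c^j\in\D$, such that
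\begin{equation}\label{sums}
\sum_j\|A_c^j\|^2=|c|^2,\qquad\sum_j\|PA_c^j\|^2\le\mu^2|c|^2.
\end{equation}
If $E_j$ is the union of the sets $\{A_c^j\ne0\}$ over a basis of $\R^k$, then
\begin{equation}\label{supports}
|g_n^j(E_j)\setminus\Omega_n|\to0,\qquad\sum_j|E_j|\le1.
\end{equation}
Moreover, for every finite set $\mathcal J$ of indices,
\begin{equation}\label{bessel}
\Big\|u_{n,c}-\sum_{j\in\mathcal J}W_{g_n^j}A_c^j\Big\|^2=\|u_{n,c}\|^2-\sum_{j\in\mathcal J}\|A_c^j\|^2+\so(1),
\end{equation}
and the same holds with $Hu_{n,c}$ and $PA_c^j$ in place of $u_{n,c}$ and $A_c^j$.
\end{proposition}

\begin{proof}
Suppose that $g_n^1,\dots,g_n^J$ have been chosen, where $J\ge0$. Let
\[
\Omega_n^{J,R}=\Omega_n\setminus\bigcup_{j\le J}g_n^j(B_R),\qquad\Theta_J=\lim_{R\to\infty}\limsup_{n\to\infty}\Theta(\Omega_n^{J,R}).
\]
If $\Theta_J=0$ we stop. Otherwise, along a subsequence, choose $R_n\to\infty$ and frames $g_n^{J+1}$ with $|\Omega_n^{J,R_n}\cap g_n^{J+1}(B_1)|\ge\Theta_J/2$. By \eqref{engulf}, the new sequence is separated from the previous ones. Hence $\sum_J\Theta_J\le2$, and $\Theta_J\to0$ if the process does not stop.

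Pass to a diagonal subsequence along which all the weak limits $A_c^j$ of $\sqrt2\,\bar\ee_nu_{n,c}\circ g_n^j$ exist. This can only decrease the numbers $\Theta_J$.

We have $\int u_{n,c}W_{g_n^j}A_c^j\to\|A_c^j\|^2$. Waves in separated frames are asymptotically orthogonal, as is seen by approximating their profiles by bounded functions of compact support. This proves \eqref{bessel}, and its analogue for $Hu_{n,c}$ follows in the same way from Lemma~\ref{local}. In particular, both relations in \eqref{sums} hold with $\le$.

Conversely, Lemma~\ref{local} gives
\[
|c|^2\le\sum_{j\le J}\|A_c^j\|^2+\limsup_{n\to\infty}\int_{\Omega_n^{J,R}}u_{n,c}^2.
\]
By Lemma~\ref{vanish}, the last term is arbitrarily small for suitably large $J$ and $R$. This completes the proof of \eqref{sums}.

Finally, let $A=A_c^j=|A|e^{i\phi}$ and $F_n=(B_R\cap\{A\ne0\})\setminus(g_n^j)^{-1}\Omega_n$. Since $u_{n,c}\circ g_n^j$ vanishes on $F_n$, Lemma~\ref{local} shows that $1_{F_n}\cos(\rho\ell t+\phi)\to0$ in measure. On the other hand, for $\eta>0$,
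\[
\limsup_{n\to\infty}\big|\{z\in B_R:|\cos(\rho\ell t+\phi(z))|\le\eta\}\big|\le C\eta R^N.
\]
To see this, majorise the indicator function of $\{|\cos|\le\eta\}$ by a trigonometric polynomial of mean at most $C\eta$, and apply the Riemann--Lebesgue lemma. Thus $|F_n|\to0$. By separation, $\sum_j|E_j\cap B_R|\le1$ for every $R$, and \eqref{supports} follows.
\end{proof}

\section{Asymptotics of the optimal eigenvalues and domains}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{shape}]
Let $d=\lceil k/2\rceil$. Suppose that $|\Omega_n|=1$ and $\mu_k(\Omega_n,\alpha_n)\to\mu<\infty$, and apply Proposition~\ref{profiles} to the first $k$ eigenfunctions.

Let $V_j$ be the complex span of the functions $A_c^j$, and consider the Hermitian form $q(A)=\|PA\|^2-\mu^2\|A\|^2$. Write $V_j=V_j^-\oplus V_j^+$, with $q\le0$ on $V_j^-$ and $q$ positive definite on $V_j^+$. We claim that
\[
2\sum_j\dim_\C V_j^-\ge k.
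\]
Otherwise, requiring $A_c^j\in V_j^+$ for all $j$ imposes fewer than $k$ real linear conditions, which some $c\ne0$ satisfies. The functions $A_c^j$ do not all vanish, so $\sum_jq(A_c^j)>0$. This contradicts \eqref{sums}.

After relabelling, there is therefore $J\le d$ with $\sum_{j\le J}\dim V_j^-\ge d$. Corollary~\ref{rough} and \eqref{supports} give
\begin{equation}\label{final}
\kappa_d\le\mu\Big(\sum_{j\le J}|E_j|\Big)^{\frac2{N+1}}\le\mu.
\end{equation}
Together with Proposition~\ref{upper}, this proves Theorem~\ref{main}.

If the sets $\Omega_n$ are asymptotically optimal, then $\mu=\kappa_d>0$. So \eqref{final} forces $\sum_{j\le J}|E_j|=1$, and all the other profiles vanish. By separation, the measure of $\bigcup_{j\le J}g_n^j(E_j)$ tends to one. By \eqref{supports}, this set is contained in $\Omega_n$ up to measure $\so(1)$. This is the first assertion of Theorem~\ref{shape}.

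If $k\le2$, then $J=1$. The profile $A$ of the first eigenfunction satisfies $\|A\|=1$, $\|PA\|\le\kappa_1$ and $\{A\ne0\}\subset E_1$. By \eqref{fk}, $\|PA\|=\kappa_1$ and $\{A\ne0\}=E_1$ up to a null set. Now \eqref{bessel} and its analogue yield
\begin{equation}\label{strong}
\|u_n-W_{g_n^1}A\|+\|Hu_n-W_{g_n^1}PA\|\to0,
\end{equation}
which completes the proof.
\end{proof}

\section{Oscillation and boundary structure}\label{sec:fine}

We now take $k=1$ and turn to the two phenomena observed numerically in \cite{abf}. In the setting of Theorem~\ref{shape}, let $v_n=u_n\circ g_n^1$, and let $Z_n(y)$ be the number of sign changes of $t\mapsto v_n(y,t)$.

\begin{corollary}\label{nodal}
Along a subsequence, for almost every $y\in\R^{N-1}$,
\[
\liminf_{n\to\infty}\,(2\alpha_n)^{-\frac N{N+1}}Z_n(y)\ge\frac1{2\pi}\big|\{t:(y,t)\in E_1\}\big|.
\]
\end{corollary}

\begin{proof}
Along a subsequence, $v_n(y,\cdot)-\sqrt2\re(\ee_nA(y,\cdot))\to0$ in $L^2(\R)$ for almost every $y$. Fix such a $y$, an integer $K\ge2$ and $\eta>0$. Divide $\R$ into intervals consisting of $K$ periods of $\ee_n$. Let $a_n$ be the step function given by the averages of $A(y,\cdot)$ over these intervals. Then $a_n\to A(y,\cdot)$ and $v_n(y,\cdot)-\sqrt2\re(\ee_na_n)\to0$ in $L^2(\R)$.

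The intervals on which $|a_n|>\eta$ have total length at least $|\{|A(y,\cdot)|>\eta\}|-\so(1)$. Discard some of them, of total length $\so(1)$. On each remaining one, $v_n$ has the sign of $\re(\ee_na_n)$ somewhere between any two consecutive zeros of this sinusoid, and so it changes sign at least $2K-2$ times. The period is $4\pi\eps^2$, and $\eps^{-2}=(2\alpha_n)^{N/(N+1)}$. It remains to let $K\to\infty$ and $\eta\to0$.
\end{proof}

These oscillations are incompatible with a smooth convex boundary, at least for many values of the compression.

\begin{proposition}\label{convex}
Let $\delta>0$. For all sufficiently large $\alpha_0$, the interval $[\alpha_0,(1+\delta)\alpha_0]$ contains a set of positive measure of values $\alpha$ for which no smooth convex domain solves Problem~\ref{pb} with $k=1$.
\end{proposition}

\begin{proof}
The function $\lambda_1^*$ is concave, so $F(\alpha)=\lambda_1^*(\alpha)+\alpha^2/4$ is locally Lipschitz. By Theorem~\ref{main} and $2/(N+1)<1$, we have $\alpha F'<F$ on a subset of positive measure of the interval when $\alpha_0$ is large. Suppose that smooth convex minimisers $\Omega$ exist for a sequence $\alpha\to+\infty$ of such values. We omit the index.

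Let $u$ be a normalised first eigenfunction, $f=(\Delta+\rho^2)u$ and $m=\|f\|$. Then
\[
m^2=F,\qquad h^2m\to\kappa_1,\qquad(\Delta+\rho^2)f=m^2u\ \text{ in }\Omega.
\]
The function $\alpha'\mapsto\|(\Delta+\alpha'/2)u\|^2$ touches $F$ from above at $\alpha$, so $F'=\int uf$.

If $u$ is transported along a vector field $X$, the derivative of its Rayleigh quotient is $-\int_{\partial\Omega}f^2X\cdot\nu$, by Hadamard's formula (see \cite[Section 5]{abf}). By optimality, $f^2$ is constant on the connected set $\partial\Omega$, and we may assume that $f=b\ge0$ there. Taking $X=x$ gives
\[
Nb^2=4\|\Delta u\|^2-2\alpha\|\nabla u\|^2=4F-2\alpha F'>2m^2.
\]

After a rigid motion, the frame in Theorem~\ref{shape} is $g(y,t)=(hy,\ell t)$. The convex sets $g^{-1}\Omega$ converge in measure to $E_1$. So they are uniformly bounded and converge in the Hausdorff sense to a convex body, which we identify with $E_1$. By \eqref{strong} and the Riemann--Lebesgue lemma, $\int f=\so(m)$. As $m=\so(\rho^2)$, Green's formula gives
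\begin{equation}\label{green}
\int_\Omega|\nabla f|^2-\rho^2f^2=b\int_\Omega(m^2u-\rho^2f)-m^2\int_\Omega uf=\so(\rho^2b^2).
\end{equation}
For $\phi\in C_c^\infty(\operatorname{int}E_1)$, integration by parts and \eqref{strong} give
\[
\frac{h^2}\rho\int_\Omega W_g(i\phi)\,\partial_Nf\to\re\int PA\,\bar\phi.
\]
Hence $\int_\Omega|\partial_Nf|^2\ge(1-\so(1))\rho^2m^2$. Writing $\nabla'$ for the gradient in $x'=(x_1,\dots,x_{N-1})$, we deduce from \eqref{green} that
\[
\|\nabla'f\|_{L^2(\Omega)}=\so(\rho b),\qquad\|\partial_Nf\|_{L^2(\Omega)}=\bo(\rho b).
\]

Let $x'=a+a'x_N$ be the line through a lowest and a highest point of $\overline\Omega$ in the direction $x_N$, and let $X=(x'-a-a'x_N,0)$. Then $|a'|=\bo(\eps)$ and $|X|=\bo(h)$ in $\Omega$. By convexity, $X\cdot\nu\ge0$ on $\partial\Omega$. Rellich's identity for $f$ reads
\begin{multline*}
\int_{\partial\Omega}\big((\partial_\nu f)^2+\rho^2b^2\big)X\cdot\nu\\
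=\int_\Omega2|\nabla'f|^2-2(a'\cdot\nabla'f)\partial_Nf-(N-1)(|\nabla f|^2-\rho^2f^2)+2m^2uX\cdot\nabla f.
\end{multline*}
The left-hand side is at least $(N-1)\rho^2b^2$. Since $mh=\so(\rho)$, the right-hand side is $\so(\rho^2b^2)$. This is a contradiction.
\end{proof}

\section{Two related problems}\label{sec:related}

Let $\gamma_k(\Omega,a)$ be the $k^{\rm th}$ eigenvalue of $\Delta^2v+av+\gamma\Delta v=0$ in $H^2_0(\Omega)$. These are the buckling loads of a clamped plate in an elastic medium of stiffness $a$ \cite{klv}.

For a contrast $q>1$, let $w_1(\Omega,q)$ be the least $w>0$ for which $(\Delta+w^2)(\Delta+qw^2)u=0$ has a nontrivial solution in $H^2_0(\Omega)$. This is the first real transmission wavenumber. In the plane, \cite{cd} shows that it diverges uniformly in $\Omega$, at fixed area, as $q\to1$. We obtain the exact rate in all dimensions.

\begin{corollary}
As $a\to+\infty$ and $q\to1^+$, respectively,
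\begin{align*}
\inf_{|\Omega|=1}\gamma_k(\Omega,a)&=2\sqrt a+\big(\kappa_{\lceil k/2\rceil}^2+\so(1)\big)\frac{(16a)^{\frac1{N+1}}}{\sqrt a},\\
\inf_{|\Omega|=1}w_1(\Omega,q)&=\Big(\frac12+\so(1)\Big)\Big(\frac{8\kappa_1}{q-1}\Big)^{\frac{N+1}{2N}}.
\end{align*}
\end{corollary}

\begin{proof}
By the min-max principle, $\gamma_k(\Omega,a)\le\alpha$ if and only if $\lambda_k(\Omega,\alpha)\le-a$. The first formula follows from Theorem~\ref{main} on taking
\[
\alpha=2\big(a+(\kappa_{\lceil k/2\rceil}^2\pm\eta)(16a)^{1/(N+1)}\big)^{1/2}
\]
with $\eta>0$ arbitrarily small.

Next, with $\alpha=(q+1)w^2$, the number $w_1$ is the least $w>0$ for which
\[
\lambda_1(\Omega,\alpha)+\frac{\alpha^2}4\le\Big(\frac{q-1}{q+1}\Big)^2\frac{\alpha^2}4.
\]
For bounded $\alpha$, the left-hand side has a positive lower bound independent of $\Omega$. Indeed, a normalised $u$ satisfies $|\hat u|\le C$, and so has little Fourier mass in a thin shell of bounded radius. Hence the inequality forces $\alpha\to+\infty$ as $q\to1$, and the second formula follows from Theorem~\ref{main}.
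\end{proof}

\end{document}
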